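# Universality of $\ell_1$ Minimization for the Geometric Separation Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map of matter density may superpose points, filaments and sheets, and none of them need be smooth. Donoho and Kutyniok separated points from smooth planar curves by minimizing the $\ell_1$ norm of analysis coefficients in two tight frames. We show that the same unweighted program, with suitable Parseval frames, separates any finite number of distinct tangent geometries in any dimension. One fixed triple of frames separates all mixtures of atomic, 1-rectifiable and 2-rectifiable signed measures in $\mathbf R^3$, whatever their intersections and relative strengths. Fractal components are covered as well.

Behind this is a necessary and sufficient condition: if any method separates given local patterns in a locally stable way, then $\ell_1$ minimization does. The proof uses neither sparsity nor incoherence. In fact the frames can be chosen so that every function has nearly the same $\ell_1$ norm in all of them.

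**Key words.** Geometric separation. Parseval frames. Tangent measures. Rectifiability. Zonoids.

## 1 Introduction

Donoho and Kutyniok [DK] begin from a task in cosmology: to split a three-dimensional density into its pointlike, filamentary and sheetlike parts. They solve a planar model with two components, finitely many points and a smooth curve. Each component is sparse in its own frame, and its significant coefficients are incoherent with the other frame.

This leaves the motivating problem open, along with a more basic one. Which kinds of geometry can be separated by $\ell_1$ minimization? We show that it suffices for the geometries to look different under magnification.

### 1.1 Singularities and Tangents

A *tangent measure* of a Radon measure $\lambda$ at $y$ is a nonzero weak limit of measures $E\mapsto c_i\lambda(y+r_iE)$, with $r_i\to0$ and $c_i>0$. The lower and upper $s$-densities $\Theta_*^s,\Theta^{*s}$ at $y$ are the lower and upper limits of $r^{-s}\lambda(B(y,r))$ as $r\to0$. See [P, M].

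**Definition 1.1.** A *geometry* of dimension $s\in[0,d)$ is a nonempty, translation-invariant family $\mathcal N$ of nonzero Radon measures on $\mathbf R^d$ such that $\mathcal N\cup\{0\}$ is weakly closed and, for some $A$,
$$A^{-1}r^s\le \nu(B(y,r))\le r^s\qquad(\nu\in\mathcal N,\ y\in\operatorname{spt}\nu,\ r>0).\tag{1.1}$$
Two geometries are *distinct* if the support of a member of one is never at finite Hausdorff distance from the support of a member of the other.

Geometries of different dimensions are always distinct, since covering $\operatorname{spt}\nu\cap B(y,r)$ takes $\asymp r^s$ unit balls for large $r$.

**Definition 1.2.** A finite signed measure $\mu\ne0$ *has geometry* $\mathcal N$ if, at $|\mu|$-almost every point, the lower and upper $s$-densities of $|\mu|$ are positive and finite, and every tangent measure of $|\mu|$ is a multiple of a member of $\mathcal N$.

There are three main examples.

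- *Rectifiable measures.* The normalized Hausdorff measures on affine $k$-planes form a geometry. Every nonzero $g\,\mathcal H^k|_E$, with $E$ countably $k$-rectifiable and $g$ integrable, has this geometry [AFP, Theorem 2.83]. The set $E$ may be dense, and $g$ may change sign. The case $k=0$ gives all atomic measures.
- *Fractal measures.* All measures obeying (1.1), for fixed $s$ and $A$, form a geometry. Every $\mu$ with $0<\Theta^{*s}\le A\Theta_*^s<\infty$ almost everywhere has it [M, Lemma 14.7].
- *Dust of dimension one.* Take $s=1$, and keep only those measures whose supports contain no chain $y_0,\dots,y_n$ with all steps shorter than $|y_n-y_0|/K$. For large $A$ and $K$, length measure on the four-corner Cantor set has this geometry. It is distinct from the geometry of lines, although the dimensions agree.

### 1.2 Subbands and Frames

Fix an orthonormal multiresolution $(V_i)$ of $L^2(\mathbf R^d)$ with continuous, compactly supported tensor-product wavelets [Da]. For an integer $L\ge1$ put $b=2^L$ and
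$$\mathcal W_j=V_{(j+1)L}\ominus V_{jL}.$$
The orthogonal projection $Q_j$ onto this subband also acts on measures.

A *wavelet frame* will mean a system $\Phi=\{b^{jd/2}\varphi(b^j\cdot-n):j\in\mathbf Z,\ n\in\mathbf Z^d\}$, where $\varphi$ runs through a finite list of compactly supported functions in $\mathcal W_0$. We write $\Phi^Tg$ for the sequence of inner products of $g$ with the frame elements.

### 1.3 Separation via $\ell_1$ Minimization

Given a subband $f_j\in\mathcal W_j$ and $M$ Parseval frames, consider the program of [DK] with $M$ components:
$$(\mathrm{Sep})\qquad \min\ \sum_{k=1}^M\|\Phi_k^TS_{k,j}\|_1\quad\text{subject to}\quad \sum_{k=1}^MS_{k,j}=f_j .$$
Our data are
$$f_j=\sum_kf_{k,j},\qquad f_{k,j}=t_{k,j}\,Q_j\mu_k .$$
The strengths $t_{k,j}$ are arbitrary unknown real numbers, not all zero for any given $j$. For instance, they may make the energies of all components equal at every scale.

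**Theorem 1.1 (Universal Separation).** *Let $\mathcal N_1,\dots,\mathcal N_M$ be pairwise distinct geometries, of dimensions $s_1,\dots,s_M$, and let $\varepsilon_0>0$. There are $L$ and Parseval wavelet frames $\Phi_1,\dots,\Phi_M$ with the following properties.*

*(a) Whenever each $\mu_k$ has geometry $\mathcal N_k$, the problem* (Sep) *has solutions, and all of them obey*
$$\frac{\sum_k\|S_{k,j}-f_{k,j}\|_p}{\sum_k\|f_{k,j}\|_p}\to0,\qquad j\to\infty,\tag{1.2}$$
*with $p=1$.*

*(b) If moreover $|\mu_k|(B(y,r))\le Cr^{s_k}$ for all $k,y,r$, then (1.2) holds for all $1\le p<\infty$.*

*(c) $\|\Phi_k^Tg\|_1\le(1+\varepsilon_0)\|\Phi_l^Tg\|_1$ for all $g\in L^2$ and all $k,l$.*

The frames depend on the list of geometries but not on the measures. The solutions also yield the pure components themselves.

**Corollary 1.1 (Pure Maps).** *Let all $t_{k,j}=1$ and $f=\sum_k\mu_k$. Any solution at scale $j$ determines a partition $U_{1,j},\dots,U_{M,j}$ of $\mathbf R^d$ such that $f|_{U_{k,j}}\to\mu_k$ in total variation.*

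### 1.4 Earlier Work

The theorem of [DK] has been carried over to shearlets [KL] and to thresholding [K]. Guo and Labate proved two-component separation in $\mathbf R^3$, first for piecewise linear singularities [GL1] and then for curved ones [GL2]. Do and Goeßmann [DG] treat $\alpha$-shearlets, and Do [Do] treats points, curves and texture in the plane. These results concern specific smooth or piecewise smooth models and rest on sparse expansions.

Fitting a convex penalty to a prescribed model is a theme of [CRPW, TGV]. Sums of Euclidean norms over overlapping windows are familiar from structured sparsity [JAB].

We borrow three standard devices: dual certificates, comparison with an exponentially weighted competitor, and the classical fact that small smooth symmetric perturbations of a ball are zonoids [S, Section 3.5].

### 1.5 Theorem 1.1 in Context, and Outline of Paper

- *No smoothness.* The hypotheses concern only densities and tangents at almost every point.
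- *No sparsity advantage.* By (c), no component is appreciably cheaper in its own frame than in the others.
- *Local errors.* The influence of a junction or a modelling error decays exponentially with distance, measured in pixels.
- *The price.* The frames are built for the purpose and may be extremely redundant. We make no new claim about the wavelet–curvelet pair.

Section 2 characterizes separability for sequences. Section 3 checks the criterion for wavelet coefficients of geometries, and Section 4 deduces the results above. Section 5 discusses extensions, including the original model of [DK], and limitations. Three lemmas are proved in Section 6.

## 2 Component Separation by $\ell_1$ Minimization

### 2.1 Types and Local Stability

We consider sequences $a:\mathbf Z^d\to\mathbf R^q$. Write $|n|$ for the maximum norm, $B_R=\{n\in\mathbf Z^d:|n|\le R\}$, and $\|\cdot\|$ for Euclidean norms.

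**Definition 2.1.** A *type* is a nonempty set $\mathcal T$ of sequences, invariant under shifts and real multiples, for which there are $r,K\ge1$ with
$$\|a(n)\|\le K(1+|n|)^K\,\|a|_{B_r}\|\qquad(a\in\mathcal T,\ a(0)\neq0,\ n\in\mathbf Z^d).\tag{2.1}$$
Its *germs* are the pointwise limits of members $a$ with $a(0)\ne0$ and $\|a|_{B_r}\|=1$. Types $\mathcal T_1,\dots,\mathcal T_M$ are *distinguishable* if, for $k\neq l$, no germ of $\mathcal T_k$ is a multiple of a shift of a germ of $\mathcal T_l$.

Enlarging $r$ only rescales germs, so we use a common $r$. By (2.1), the germs of a type form a compact set for pointwise convergence.

Given $R$, let $a[x]=(a(x+m))_{m\in B_R}$ be the *window* of $a$ at $x$. Let $\mathcal C_k$ be the closure of the set of windows of members of $\mathcal T_k$. The *defect* of a decomposition $f=\sum_kf_k$ is
$$\delta(x)=\min_k\Big\{\operatorname{dist}(f_k[x],\mathcal C_k)+\sum_{l\ne k}\|f_l[x]\|\Big\}.$$
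It is small where one component dominates and resembles its type.

A rule $f\mapsto(S_1,\dots,S_M)$, defined on $\ell_1$, is *locally stable* if there are $R,C,c>0$ such that
$$\sum_k\|S_k(n)-f_k(n)\|\le C\sum_xe^{-c|x-n|}\,\delta(x)\tag{2.2}$$
for every $n$ and every decomposition $f=\sum_kf_k$ in $\ell_1$. The rule need not be convex, continuous or computable.

**Theorem 2.1.** *For types $\mathcal T_1,\dots,\mathcal T_M$ the following are equivalent.*

1. *They are distinguishable.*
2. *Some rule is locally stable.*
3. *There are Parseval frames $\Phi_k$ of $\ell_2(\mathbf Z^d;\mathbf R^q)$, each consisting of the shifts of finitely many finitely supported sequences, such that minimizing $\sum_k\|\Phi_k^TS_k\|_1$ subject to $\sum_kS_k=f$ is locally stable, whichever minimizer is chosen.*

*In 3, the norms $\|\Phi_k^T\cdot\|_1$ can be made to agree within any factor $1+\varepsilon_0$.*

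Clearly 3 implies 2. To see that 2 implies 1, suppose a germ $a$ of $\mathcal T_k$ is a multiple of a shift of a germ of $\mathcal T_l$. All its windows then lie in $\mathcal C_k\cap\mathcal C_l$. Let $f=a1_{B_N}$, and assign $f$ wholly to component $k$, or wholly to component $l$. In both cases the defect is polynomially bounded in $N$ and supported where $||x|-N|\le R$. By (2.2), as $N\to\infty$, $S_k|_{B_r}$ tends both to $a|_{B_r}\ne0$ and to $0$, which is impossible.

The rest of this section proves that 1 implies 3.

### 2.2 Nearly Euclidean Norms

The idea is as follows. Suppose every component paid the Euclidean norm of each window. By strict convexity, the cheapest way to split a window would be into nonnegative multiples of itself, and all such splittings would tie. We break the tie by charging component $k$ a small multiple of the distance to $\mathcal C_k$. After smoothing, so small a charge does not destroy convexity.

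**Lemma 2.1.** *For distinguishable types there are $R\ge r$ and $\gamma\in(0,1]$ such that*
$$\operatorname{dist}(v,\mathcal C_l)\ge\gamma\|v\|\qquad(k\ne l,\ v\in\mathcal C_k,\ v(0)\ne0).$$

Fix these constants, and put $w=\#B_R$ and $\eta=\gamma/(128w^2)$.

**Lemma 2.2.** *For every sufficiently small $\varepsilon>0$ there are finite lists $\Psi_k$ in $\mathbf R^{qw}$, and one number $\lambda>0$, such that $\sum_{\psi\in\Psi_k}\langle\psi,u\rangle^2=\lambda\|u\|^2$ and the norms $N_k(u)=\sum_{\psi\in\Psi_k}|\langle\psi,u\rangle|$ satisfy*
$$\big|N_k(u)-\|u\|-\varepsilon\operatorname{dist}(u,\mathcal C_k)\big|\le\varepsilon\eta\|u\|.\tag{2.3}$$

Both lemmas are proved in Section 6. Take $\varepsilon$ so small that also $\sqrt{10\varepsilon}+2\varepsilon\le\eta^2/2$. Note that
$$(1-\varepsilon)\|u\|\le N_k(u)\le(1+2\varepsilon)\|u\|.\tag{2.4}$$

Let $\Phi_k$ consist of all shifts of the sequences $(\lambda w)^{-1/2}\psi$, $\psi\in\Psi_k$. Each site lies in $w$ windows, so $\Phi_k$ is Parseval. Moreover
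$$\|\Phi_k^TS\|_1=(\lambda w)^{-1/2}\sum_xN_k(S[x]).$$
Thus (2.4) gives the last assertion of Theorem 2.1. It also shows that minimizing sequences are bounded in $\ell_1$. Minimizers therefore exist, by pointwise compactness and Fatou's lemma.

**Lemma 2.3.** *Let $0\ne v\in\mathcal C_k$, and let $h$ be a subgradient of $N_k$ at $v$. For all $l$ and $u$,*
$$N_l(u)-\langle h,u\rangle\ge\varepsilon\Big(\frac{\operatorname{dist}(v,\mathcal C_l)}{\|v\|}-4\eta\Big)\|u\|.$$

**Proof.** Assume $\|u\|=\|v\|=1$. We have $\langle h,\cdot\rangle\le N_k$, with equality at $v$.

If $\|u-v\|\le\eta$, then (2.3) gives
$$\langle h,u\rangle\le N_k(u)\le1+2\varepsilon\eta,\qquad N_l(u)\ge1+\varepsilon\operatorname{dist}(v,\mathcal C_l)-2\varepsilon\eta,$$
as required.

Otherwise $\langle v,u\rangle\le1-\eta^2/2$. By (2.4), $\|h\|\le1+2\varepsilon$ and $\langle h,v\rangle\ge1-\varepsilon$, so $\|h-v\|^2\le10\varepsilon$. Hence
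$$\langle h,u\rangle\le1-\eta^2/2+\sqrt{10\varepsilon}\le1-2\varepsilon\le N_l(u)-\varepsilon.$$
This suffices, because $\operatorname{dist}(v,\mathcal C_l)\le1$. $\square$

### 2.3 The Error Estimate

Let $(S_l)$ be a minimizer and put $D_l=S_l-f_l$, so that $\sum_lD_l=0$.

*Step 1: decisive windows.* At each $x$ choose $k(x)$ attaining the minimum in $\delta(x)$, and a point $v_x\in\mathcal C_{k(x)}$ nearest to $f_{k(x)}[x]$. Put $\delta'(n)=\sum_{x\in n+B_R}\delta(x)$.

Call $n$ *empty* if $v_x(0)=0$ for all $x\in n+B_R$. Whenever $v_x(0)=0$, we have $\sum_l\|f_l(x)\|\le\delta(x)$. So $\sum_l\|f_l[n]\|\le\delta'(n)$ at empty sites. Replace $v_n$ by $0$ at all empty sites simultaneously. Then, at every $x$,
$$\|f_{k(x)}[x]-v_x\|+\sum_{l\ne k(x)}\|f_l[x]\|\le\delta'(x).\tag{2.5}$$

Call $x$ *decisive* if $v_x=0$ or $v_x(0)\ne0$. Every site $n$ is within distance $R$ of a decisive site. Indeed, an empty $n$ is itself decisive. Otherwise some $x\in n+B_R$ has $v_x(0)\ne0$, and this $v_x$ was not altered, because $x$ is not empty.

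*Step 2: one window.* Fix $x$ and write $k=k(x)$. Let $h$ be a subgradient of $N_k$ at $v_x$, taking $h=0$ if $v_x=0$. The functions $\beta_l=N_l-\langle h,\cdot\rangle$ are 4-Lipschitz and vanish at $0$. Also $\beta_k\ge0$ and $\beta_k(v_x)=0$. For $l\neq k$,
$$\beta_l(u)\ge\varepsilon\big(\gamma1_{\{x\text{ decisive}\}}-4\eta\big)\|u\|.$$
This follows from Lemmas 2.1 and 2.3 if $v_x\ne0$, and from (2.4) if $v_x=0$.

Set
$$G(x)=\sum_l\big(N_l(S_l[x])-N_l(f_l[x])\big),\qquad \Delta(x)=\sum_l\|D_l[x]\|.$$
Since $\sum_lD_l=0$, we may replace $N_l$ by $\beta_l$ in $G$. Then (2.5) gives
$$G(x)\ge\sum_{l\ne k}\beta_l(D_l[x])-8\delta'(x).$$
The relation $\sum_lD_l=0$ also gives $\Delta(x)/2\le\sum_{l\ne k}\|D_l[x]\|\le\Delta(x)$. Therefore
$$G(x)\ge\tfrac{\varepsilon\gamma}2\,1_{\{x\text{ decisive}\}}\Delta(x)-4\varepsilon\eta\,\Delta(x)-8\delta'(x).\tag{2.6}$$

*Step 3: localization.* Put $\sigma=\varepsilon\gamma/(64w^2)$ and define $c$ by $e^{cR}=1+\sigma$. Fix $n_0$ and let $\chi(n)=e^{-c|n-n_0|}$. If $|n-x|\le R$, then $|\chi(n)-\chi(x)|\le\sigma\chi(x)$.

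The sequences $S_l'=S_l-\chi D_l$ are feasible. By convexity and (2.4),
$$N_l(S_l'[x])\le(1-\chi(x))N_l(S_l[x])+\chi(x)N_l(f_l[x])+2\sigma\chi(x)\|D_l[x]\|.$$
Sum over $l$ and $x$. Minimality of $(S_l)$ yields
$$\sum_x\chi(x)G(x)\le2\sigma\sum_x\chi(x)\Delta(x).\tag{2.7}$$

Let $T=\sum_n\chi(n)\sum_l\|D_l(n)\|$, which is finite. Counting windows, and using Step 1 for the second inequality, we find
$$\sum_x\chi(x)\Delta(x)\le2wT,\qquad T\le2w\sum_{x\text{ decisive}}\chi(x)\Delta(x).$$
Now (2.6) and (2.7) give
$$\frac{\varepsilon\gamma}{4w}T\le(8\varepsilon\eta w+4\sigma w)T+8\sum\chi\delta'=\frac{\varepsilon\gamma}{8w}T+8\sum\chi\delta'.$$
Since $\sum\chi\delta'\le2w\sum\chi\delta$, we conclude that
$$\sum_l\|D_l(n_0)\|\le T\le\frac{128w^2}{\varepsilon\gamma}\sum_xe^{-c|x-n_0|}\delta(x).$$
This proves Theorem 2.1. $\square$

## 3 Wavelet Expansion of a Geometry

The wavelets of levels $0,\dots,L-1$ are the integer translates of $q=b^d-1$ functions $\theta_1,\dots,\theta_q$. Define
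$$c_j(\mu)(n)=\Big(\int\theta_\iota(b^jy-n)\,d\mu(y)\Big)_{\iota=1}^q .$$
Then $c_j(Q_j\mu)=c_j(\mu)$. Orthonormality and compact support give
$$\|g\|_p\asymp b^{jd(1-1/p)}\|c_j(g)\|_p,\qquad g\in\mathcal W_j.\tag{3.1}$$

When the subbands are wide enough, the coefficients trace out the whole support. The next lemma is proved in Section 6.

**Lemma 3.1.** *There are $L$, an integer $D\ge2$ with $\operatorname{spt}\theta_\iota\subset[-D,D]^d$, and $\kappa>0$ with the following property. For every $\nu\in\bigcup_k\mathcal N_k$ and $y\in\operatorname{spt}\nu$, some $n$ with $|n-y|\le D$ has $\|c_0(\nu)(n)\|\ge\kappa$.*

Fix this $L$.

**Lemma 3.2.** *The sets $\mathcal T_k=\{t\,c_0(\nu):t\in\mathbf R,\ \nu\in\mathcal N_k\}$ are distinguishable types.*

**Proof.** By (1.1), the entries of $c_0(\nu)$ are uniformly bounded. If $c_0(\nu)(0)\ne0$, then $\operatorname{spt}\nu$ meets $[-D,D]^d$, so some entry in $B_{2D}$ has norm at least $\kappa$. This gives (2.1) with $r=2D$.

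A germ of $\mathcal T_k$ is therefore a limit of sequences $t_ic_0(\nu_i)$, where $|t_i|$ is bounded above and below and $\operatorname{spt}\nu_i$ meets $[-D,D]^d$. By (1.1), a subsequence of $(\nu_i)$ has a nonzero weak limit $\nu\in\mathcal N_k$. The germ is a nonzero multiple of $c_0(\nu)$.

By Lemma 3.1, the support of this germ is at finite Hausdorff distance from $\operatorname{spt}\nu$. Since the geometries are distinct, the types are distinguishable. $\square$

Apply Theorem 2.1 to these types, with $R\ge2D$. Transfer the resulting frames to every $\mathcal W_j$ through the orthonormal basis $b^{jd/2}\theta_\iota(b^j\cdot-n)$. This produces Parseval wavelet frames satisfying Theorem 1.1(c).

In (Sep), parts of $S_{k,j}$ outside $\mathcal W_j$ only add cost. So (Sep) is exactly the sequence problem of Section 2, with data $c_j(f_j)$.

## 4 The Defect and Its Estimates

Put $\Omega_j(x)=b^{-j}(x+[-R-D,R+D]^d)$. These cubes have bounded overlap, and
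$$\|c_j(\mu)[x]\|\le C|\mu|(\Omega_j(x)).\tag{4.1}$$

### 4.1 Typical Points

**Lemma 4.1.** *For $|\mu_k|$-almost every $y$,*
$$\lim_{j\to\infty}\ \max_{x:\,y\in\Omega_j(x)}b^{js_k}\operatorname{dist}\big(c_j(\mu_k)[x],\mathcal C_k\big)=0,\tag{4.2}$$
$$\liminf_{j\to\infty}\ \max_{|n-b^jy|\le D+1}b^{js_k}\|c_j(\mu_k)(n)\|>0.\tag{4.3}$$

**Proof.** Take $y$ as in Definition 1.2, and also a Lebesgue point of $d\mu_k/d|\mu_k|$. Put $n_j=\lfloor b^jy\rfloor$ and
$$\mu^j(E)=b^{js_k}\mu_k\big(b^{-j}(n_j+E)\big).$$
Then $c_j(\mu_k)(n_j+\cdot)=c_0(\mu^j)$.

The upper density is finite. So every subsequence has a further subsequence along which $|\mu^j|$ converges weakly and $b^jy-n_j$ tends to some $z$. The lower density is positive, so $z$ lies in the support of the limit. That limit is a translate of a tangent measure of $|\mu_k|$.

By the Lebesgue point property, $\mu^j\to t\nu$ along this subsequence, with $t\ne0$, $\nu\in\mathcal N_k$ and $z\in\operatorname{spt}\nu$. Hence $c_0(\mu^j)\to t\,c_0(\nu)$ pointwise. Only boundedly many offsets from $n_j$ occur in (4.2), so (4.2) follows. Lemma 3.1, applied at $z$, gives (4.3). $\square$

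**Lemma 4.2.** *The measures $\mu_k$ are mutually singular.*

**Proof.** Suppose $\pi=\min(|\mu_k|,|\mu_l|)\neq0$ for some $k\ne l$. By [M, Lemma 14.6], multiplying a measure by a nonnegative integrable density preserves its tangent measures almost everywhere with respect to the product. So $|\mu_k|$ and $|\mu_l|$ have the same tangent measures $\pi$-almost everywhere. Such tangents exist by the density assumptions. This contradicts distinctness. $\square$

### 4.2 Proof of Theorem 1.1

Fix $\tau>0$. By Egorov's theorem and the two lemmas, there are disjoint compact sets $G_k$ with the following properties.

- $|\mu_k|(G_k^c)<\tau$, and $|\mu_l|(G_k)=0$ for $l\ne k$.
- The limit (4.2) is uniform on $G_k$. For all large $j$, the maximum in (4.3) is at least $C_\tau^{-1}$ on $G_k$.
- $C_\tau^{-1}\rho^{s_k}\le|\mu_k|(B(y,\rho))\le C_\tau \rho^{s_k}$ for $y\in G_k$ and $0<\rho\le1$.

Let $E_{k,j}=\{x:\Omega_j(x)\cap G_k\ne\emptyset\}$. For large $j$ these sets are disjoint in $k$. The lower mass bound gives $\#E_{k,j}=O_\tau(b^{js_k})$. Define
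$$\delta_{k,j}(x)=\begin{cases}\operatorname{dist}(c_j(\mu_k)[x],\mathcal C_k),&x\in E_{k,j},\\ \|c_j(\mu_k)[x]\|,&x\notin E_{k,j}.\end{cases}$$
By disjointness, the defect of the true decomposition is at most $\sum_k|t_{k,j}|\delta_{k,j}$. So (2.2) and Young's inequality give
$$\sum_k\|c_j(S_{k,j}-f_{k,j})\|_p\le C\sum_k|t_{k,j}|\,\|\delta_{k,j}\|_p.\tag{4.4}$$

*Size of the defect.* By (4.2), the sum of $\delta_{k,j}$ over $E_{k,j}$ tends to zero. By (4.1), the sum over the complement is at most $C|\mu_k|(G_k^c)\le C\tau$. Under the hypothesis of (b), (4.1) also gives $\|\delta_{k,j}\|_\infty\le Cb^{-js_k}$. In both cases (a) and (b), therefore,
$$\|\delta_{k,j}\|_p\le C\tau^{1/p}\,b^{-js_k(1-1/p)}\qquad\text{for large }j,\tag{4.5}$$
with $C$ independent of $\tau$.

*Size of the components.* Use the sets $G_k$ for one fixed value of $\tau$, small enough that they all have positive mass. By the upper mass bound, $G_k$ meets at least $c\,b^{js_k}$ grid cubes of side $b^{-j}$. Near each of them, (4.3) supplies a coefficient of size at least $c\,b^{-js_k}$. Each coefficient is counted boundedly often, so
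$$\|c_j(\mu_k)\|_p\ge c\,b^{-js_k(1-1/p)}\qquad\text{for large }j.\tag{4.6}$$

By (3.1) and (4.4)–(4.6), the upper limit of the ratio in (1.2) is at most $C\tau^{1/p}$. Let $\tau\to0$. $\square$

### 4.3 Proof of Corollary 1.1

Label the cube $I_m=b^{-j}(m+[0,1)^d)$ by an index $k$ maximizing $\|c_j(S_{k,j})[m]\|$. Let $U_{k,j}$ be the union of the cubes labelled $k$. Since
$$\big\|f|_{U_{k,j}}-\mu_k\big\|_{TV}\le\sum_l|\mu_l|(U_{l,j}^c),$$
it suffices to show that $|\mu_k|(G_k\setminus U_{k,j})\to0$ for each $k$ and each $\tau$.

Suppose $I_m$ meets $G_k$ but has label $l\ne k$. Write $D_i=c_j(S_{i,j}-f_{i,j})$. For large $j$, the properties of $G_k$ and the labelling rule give
$$c_\tau|\mu_k|(I_m)\le\|c_j(\mu_k)[m]\|\le\|D_k[m]\|+\|D_l[m]\|+\|c_j(\mu_l)[m]\|.$$
Sum over all such cubes. The first two terms on the right contribute $o(1)$, by Theorem 1.1(a). By (4.1), the last contributes at most a constant times the mass that $\sum_{l\neq k}|\mu_l|$ gives to an $O(b^{-j})$-neighborhood of $G_k$. This tends to $\sum_{l\ne k}|\mu_l|(G_k)=0$. $\square$

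## 5 Discussion

### 5.1 Extensions

**Noisy data.** Add to $f_j$ any $z_j\in\mathcal W_j$ with summable coefficients. Absorbing $z_j$ into one component raises the defect by at most $\|c_j(z_j)[x]\|$. The bound on the numerator of (1.2) then grows by at most $C\|z_j\|_p$.

**Power singularities.** The pointlike object of [DK] is $\mathcal P=\sum_iu(\cdot-y_i)$, a finite sum over distinct points, with $u(y)=\|y\|^{-\alpha}$ on $\mathbf R^2$ and $\alpha=3/2$. It is not a singular measure, but Theorem 2.1 still applies.

**Proposition 5.1.** *Let $0<\alpha<2$. There are two Parseval wavelet frames for which (1.2) holds with $p=2$, whenever the first component is such a $\mathcal P$ and the second is a 1-rectifiable measure $\mu$ with $|\mu|(B(y,r))\le Cr$.*

**Proof.** Use the Daubechies wavelet with exactly two vanishing moments. Choose $L$ and $\mathcal T_2$ as in Section 3, for the geometry of lines. Let $\mathcal T_1$ consist of the multiples of the sequences $a_z=c_0(u(\cdot-z))$, $z\in\mathbf R^2$. By Taylor's formula,
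$$a_z(n)=H(n-z)+O(|n-z|^{-\alpha-3}),$$
where $H$ is homogeneous of degree $-\alpha-2$. Two entries of $H$ are nonzero multiples of $\partial_1^2u$ and $\partial_2^2u$. These derivatives sum to $\alpha^2\|y\|^{-\alpha-2}$, so $H$ never vanishes.

Thus the $a_z$ are uniformly bounded, and $\|a_z(n)\|\asymp|n-z|^{-\alpha-2}$ for large $|n-z|$. This implies (2.1). Each germ is either a nonzero member of $\mathcal T_1$ or, when $z\to\infty$, a nonzero constant sequence. So it vanishes at only finitely many sites, unlike any germ of $\mathcal T_2$. The two types are distinguishable.

We have $c_j(\mathcal P)=b^{j(\alpha-2)}\sum_ia_{b^jy_i}$, with $\ell_2$ norm $\asymp b^{j(\alpha-2)}$. Repeat Section 4.2, taking $E_{1,j}$ to be the set of sites within distance $J$ of some $b^jy_i$. On $E_{1,j}$ only the other, distant points contribute to $\delta_{1,j}$. Off $E_{1,j}$ only the tails contribute. Hence
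$$\lim_{J\to\infty}\limsup_{j\to\infty}\frac{\|\delta_{1,j}\|_2}{\|c_j(\mathcal P)\|_2}=0.$$
Finally remove $E_{1,j}$ from $E_{2,j}$. For fixed $J$ this changes $\|\delta_{2,j}\|_2$ by $O(b^{-j})$, which is negligible against the lower bound $c\,b^{-j/2}$ in (4.6). $\square$

### 5.2 Interpretation: Where Sparsity Is Needed

Our components may intersect. At fine scales, however, almost all the mass lies in windows where one component dominates. The estimate (2.2) gives nothing useful when two components have comparable amplitude over most of their common support. In that regime exact separation does require sparsity.

**Proposition 5.2.** *Let $A$ and $B$ have summable coefficients in two frames $\Phi_1,\Phi_2$. If $(A,B)$ and $(A,-B)$ solve the two-component program for the data $A+B$ and $A-B$, then*
$$\|\Phi_2^TB\|_1\le\sum_{\varphi\in\Phi_1:\ \langle\varphi,A\rangle=0}|\langle\varphi,B\rangle|.$$

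**Proof.** Compare with $(A\pm tB,\pm(1-t)B)$ for $0<t<1$, and add the two inequalities:
$$2t\|\Phi_2^TB\|_1\le\|\Phi_1^T(A+tB)\|_1+\|\Phi_1^T(A-tB)\|_1-2\|\Phi_1^TA\|_1.$$
Divide by $2t$ and let $t\downarrow0$, using dominated convergence. $\square$

So vanishing coefficients are needed to resolve a true overlap exactly. By Theorem 1.1, no sparsity advantage is needed for the asymptotic separation of distinct geometries.

The constants $L$, $R$ and $\gamma$ come from compactness, and we have not bounded the redundancy of the frames. How small it can be, already for points, filaments and sheets, is a question we leave open.

## 6 Proofs

### 6.1 Proof of Lemma 2.1

We claim that for some $R\ge r$, no germ of any $\mathcal T_k$ has its window at $0$ in $\mathcal C_l$ with $l\ne k$.

Suppose not. Then there are fixed $k\neq l$ and a sequence $R\to\infty$, with germs $a_R$ of $\mathcal T_k$ and members $a_R'\in\mathcal T_l$, such that $\|(a_R-a'_R)|_{B_R}\|\le1/R$. Along a subsequence, both converge pointwise to a germ $a$ of $\mathcal T_k$.

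Choose $m\in B_r$ with $a(m)\ne0$. Then $a'_R(m)\neq0$ for large $R$. After normalization on $B_r$, the shifts $a_R'(m+\cdot)$ converge to a germ of $\mathcal T_l$. This germ is a nonzero multiple of $a(m+\cdot)$, contradicting distinguishability.

For the $R$ so obtained, the windows at $0$ of germs of $\mathcal T_k$ form a compact set disjoint from the closed set $\mathcal C_l$. This gives $\gamma$. By homogeneity, the inequality holds for every window of a member of $\mathcal T_k$ with nonzero central entry. Every $v\in\mathcal C_k$ with $v(0)\ne0$ is a limit of such windows. $\square$

### 6.2 Proof of Lemma 2.2

Work on the unit sphere of $\mathbf R^{qw}$. The cosine transform
$$(\mathcal Kg)(u)=\int|\langle\omega,u\rangle|\,g(\omega)\,d\omega$$
acts on each space of even spherical harmonics by a nonzero scalar [S, Section 3.5]. Hence every even polynomial is the transform of an even polynomial. Also $1=\mathcal K\kappa_0$ for a constant $\kappa_0>0$.

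*The $\ell_1$ norm.* The function $\operatorname{dist}(\cdot,\mathcal C_k)$ is even and continuous. Choose an even polynomial $\mathcal Kg_k$ within $\eta/3$ of it. For small $\varepsilon$ the density $\kappa_0+\varepsilon g_k$ is positive. Approximating its transform by a Riemann sum, we obtain finitely many unit vectors $\omega_i$ and weights $a_i>0$ with
$$\Big|\sum_ia_i|\langle\omega_i,u\rangle|-1-\varepsilon\operatorname{dist}(u,\mathcal C_k)\Big|\le\tfrac23\varepsilon\eta,\qquad\|u\|=1.$$

*Tightness.* Put $P=\sum_i\omega_i\omega_i^T$. Append an orthonormal eigenbasis of $P$ to the list, with positive weights of total at most $\varepsilon\eta/3$. The weighted sum still satisfies (2.3).

For $t>\|P\|$, the matrix $tI-P$ is a positive combination of the projections onto these eigenvectors. So the enlarged list admits numbers $p_i>0$ with $\sum_ip_i\omega_i\omega_i^T=I$.

Choose $\lambda>0$ so small that $\lambda p_i\le a_i^2$ for every $i$ and every $k$. Write each $a_i$ as a finite sum of nonnegative numbers $a_{im}$ with $\sum_ma_{im}^2=\lambda p_i$. This is possible because, with $N$ summands, the sum of squares takes every value in $[a_i^2/N,a_i^2]$.

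The list $\Psi_k=(a_{im}\omega_i)_{i,m}$ has frame operator $\lambda I$. Its norm $N_k(u)=\sum_ia_i|\langle\omega_i,u\rangle|$ satisfies (2.3). $\square$

### 6.3 Proof of Lemma 3.1

It suffices to find $L$ such that, for all $\nu$ and $y\in\operatorname{spt}\nu$, some orthonormal wavelet $\psi$ of level $0\le i<L$ has support meeting $B(y,1)$ and $|\int\psi\,d\nu|\ge1/L$.

Suppose that for every $L$ some pair $(\nu_L,y_L)$ violates this. After integer translations, $y_L\in[0,1]^d$. Along a subsequence, the $\nu_L$ belong to one geometry, of dimension $s$, and $y_L\to y$, $\nu_L\to\nu$. By (1.1), closed balls satisfy $\nu(B(y,r))\ge A^{-1}r^s$. Moreover $\nu$ annihilates every wavelet of level $i\ge0$ whose support meets $B(y,1/2)$.

Let $g$ be continuous and supported in $B(y,1/2)$, and let $P_i$ be the projection onto $V_i$. Then $P_ig\to g$ uniformly, with supports in a fixed compact set. Each $P_ig-P_0g$ is a finite combination of the annihilated wavelets. Hence
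$$\Big|\int g\,d\nu\Big|=\Big|\int P_0g\,d\nu\Big|\le C\|g\|_1.$$
It follows that $\nu(B(y,r))\le Cr^d$ for small $r$. Since $s<d$, this contradicts the lower bound. $\square$
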